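# Two angular momenta determine a small radial potential: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobin, Grébert, Helffer and Nicoleau proved that a radial potential near zero in $L^2(0,1)$ is determined by its Dirichlet spectra for the angular momenta $(0,1)$, $(1,2)$ or $(0,3)$. Their proof treats each pair separately and is computer-assisted for $(0,3)$. We give a short elementary proof, based on an energy identity in the spectral variable. It works unchanged for every pair with odd difference, and in an $L^1$ neighbourhood of zero. A supplementary argument covers even differences, so local uniqueness in $L^2$ holds for all pairs.

## 1. Introduction

For an integer $j\ge0$ and a real $q\in L^1(0,1)$, let $\Sigma_j(q)$ be the set of eigenvalues of

$$
-y''+\Big(\frac{j(j+1)}{x^2}+q(x)\Big)y=\lambda y,\qquad y(x)=O(x)\ \ (x\to0),\qquad y(1)=0 .
$$

### Known results

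One spectrum does not determine $q$ [GR, Se]. Shubin Christ [Sh], for $(\ell,m)=(0,1)$, and Carlson and Shubin [CS], for $m-\ell$ odd, showed that the $L^2$ potentials with given $\Sigma_\ell$ and $\Sigma_m$ form a locally finite-dimensional set. Rundell and Sacks [RS] conjectured that any two of the spectra determine $q$.

The best result known to us is due to Gobin, Grébert, Helffer and Nicoleau [GGHN1, Theorem 1.3]:

> For $(\ell,m)\in\{(0,1),(1,2),(0,3)\}$, the map $q\mapsto(\Sigma_\ell(q),\Sigma_m(q))$ is injective on a neighbourhood of $0$ in $L^2(0,1)$.

They study the differential of this map at $0$ using the Kneser–Sommerfeld expansion and transformation operators. For the three pairs, its kernel is governed by differential equations of orders $2$, $4$ and $8$, the last of which is integrated numerically. They then use closed-range results from [Sh, CS] and the analyticity of the spectral map from [Se].

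For $(0,2)$ they show that the differential is injective, but leave local uniqueness open. They conjecture local uniqueness for all pairs. Their later papers [GGHN2, GGHN3] treat Dirac analogues for a few small pairs.

### What is new

**Theorem 1.** *Let $0\le \ell<m$ be integers with $m-\ell$ odd. There is $\varepsilon>0$ such that $q\mapsto(\Sigma_\ell(q),\Sigma_m(q))$ is injective on the set of real $q\in L^1(0,1)$ with $\|q\|_1<\varepsilon$.*

Since $\|q\|_1\le\|q\|_2$, this contains the theorem of [GGHN1]. **The complete proof occupies Sections 2–4.** It has no case distinctions or numerical steps, and it uses no transformation operators, Fredholm theory or inverse function theorem. Apart from textbook analysis, it needs only elementary formulas for Bessel functions and the standard description of $\Sigma_j(q)$ as the zero set of an entire function.

Section 5, which is not needed for Theorem 1, proves the remaining cases of the local conjecture.

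**Theorem 2.** *Let $0\le\ell<m$ be integers with $m-\ell$ even. There is $\varepsilon>0$ such that the same map is injective on the set of real $q\in L^2(0,1)$ with $\|q\|_2<\varepsilon$.*

We make no claim about uniqueness for large potentials.

### The idea

To the difference $\zeta$ of two potentials we attach Bessel transforms $Z_j(k)$, which tend to $0$ as $k\to\infty$. The Bessel recurrences give an energy $E\ge0$ with $kE'=|Z_\ell|^2-|Z_m|^2$. Equality of the spectra nearly fixes the phases of $Z_\ell$ and $Z_m$. When $m-\ell$ is odd, these phases make $E'$ oscillate, so $E$ is almost conserved. Since $E$ vanishes at infinity, it is small, and hence so is $\zeta$.

The product recurrence that we use is classical and underlies the transformation operators of [GR, RS]. We apply it in the variable $k$ instead of $x$. The quantity $R_j$ below appears in [GGHN1, §3.1], where it is shown to vanish in the linearized problem.

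**Conventions.** We fix $\ell<m$ and take $0\le j\le m$. Unless stated otherwise, $k\ge1$ is real. The positive constants $C,c,K$, and those implied by $O(\cdot)$, depend only on $\ell$ and $m$.

## 2. Bessel transforms

For $t>0$ let

$$
h_j(t)=i\sqrt{\pi t/2}\;H^{(1)}_{j+1/2}(t),\qquad u_j(t)=\operatorname{Im}h_j(t)=\sqrt{\pi t/2}\;J_{j+1/2}(t).
$$

Thus $h_0=e^{it}$ and $u_0=\sin t$. Put $\rho(t)=\min(t,1)$. We use the following standard formulas [DLMF, §§10.47–10.52]:

$$
h_{j-1}'=\frac jt\,h_{j-1}-h_j,\qquad h_j'=h_{j-1}-\frac jt\,h_j\qquad(j\ge1;\text{ likewise for }u_j),\tag{1}
$$

$$
h_j(t)=(-i)^je^{it}\Big(1+\frac{i\,j(j+1)}{2t}+O(t^{-2})\Big)\qquad(t\ge1),\tag{2}
$$

$$
|u_j|\le C\rho^{\,j+1},\qquad |h_j|\le C\rho^{-j}.\tag{3}
$$

By (3), the product $w_j=u_jh_j$ is bounded. For real $\zeta\in L^1(0,1)$ define

$$
Z_j(k)=\int_0^1\zeta(x)\,w_j(kx)\,dx,\qquad R_j(k)=\operatorname{Im}\big(h_j(k)\overline{Z_j(k)}\big).
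$$

Each $Z_j$ is continuous, and $|Z_j|\le C\|\zeta\|_1$.

When we differentiate $w_{j-1}+w_j$ using (1), the mixed terms cancel and leave

$$
t\,(w_{j-1}+w_j)'=2j\,(w_{j-1}-w_j).
$$

The right side is bounded, so we may differentiate under the integral sign. Hence $W_j=Z_{j-1}+Z_j$ satisfies

$$
kW_j'=2j\,(Z_{j-1}-Z_j)\qquad(j\ge1).\tag{4}
$$

It follows that $k(|W_j|^2)'=4j(|Z_{j-1}|^2-|Z_j|^2)$. Summing over $j$ gives the energy identity

$$
kE'=|Z_\ell|^2-|Z_m|^2,\qquad\text{where}\quad E=\sum_{j=\ell+1}^m\frac{|W_j|^2}{4j}.\tag{5}
$$

The definition of $W_j$ also gives, for $\ell\le j\le m$,

$$
Z_j-(-1)^{j-\ell}Z_\ell=\sum_{\nu=\ell+1}^{j}(-1)^{j-\nu}W_\nu=O(\sqrt E).\tag{6}
$$

Finally, for all real $k$ write $\hat\zeta(k)=\int_0^1\zeta(x)e^{2ikx}\,dx$.

**Lemma 3.** *Suppose $R_\ell(k)\to0$ as $k\to\infty$. Then every $Z_j(k)\to0$, and*

$$
|\hat\zeta(\pm k)|\le C\sup_{t\ge k}|Z_\ell(t)|\qquad(k\ge1).
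$$

*Proof.* By (2), $w_j(t)=\frac1{2i}\big((-1)^je^{2it}-1\big)+o(1)$ as $t\to\infty$. Dominated convergence and the Riemann–Lebesgue lemma give $Z_j(k)\to\frac i2\int\zeta$. Therefore

$$
R_\ell(k)=-\tfrac12\cos(k-\ell\pi/2)\int_0^1\zeta+o(1).
$$

So $\int\zeta=0$, every $Z_j$ tends to $0$, and $\hat\zeta=2iZ_0$.

Equation (4) can be written $(k^{-2j}W_j)'=-4j\,k^{-2j-1}Z_j$. Integrating from $k$ to $\infty$ gives $|W_j(k)|\le2\sup_{t\ge k}|Z_j(t)|$. Hence

$$
\sup_{t\ge k}|Z_{j-1}(t)|\le3\sup_{t\ge k}|Z_j(t)|.
$$

Apply this for $1\le j\le\ell$, and note that $|\hat\zeta|$ is even because $\zeta$ is real. ∎

## 3. The energy estimate

**Proposition 4.** *Let $m-\ell$ be odd, let $\zeta\in L^1(0,1)$ be real, and let $\delta\ge0$. Suppose that $|R_\ell(k)|\le\delta/k$ and $|R_m(k)|\le\delta/k$ for all $k\ge1$. Then $\zeta\in L^2(0,1)$ and $\|\zeta\|_2\le C\delta$.*

*Proof.* Put

$$
M(k)=\sup_{t\ge k}\ \max_{\ell\le j\le m}|Z_j(t)|,\qquad S=Z_\ell+Z_m .
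$$

Since $m-\ell$ is odd, (6) shows that $S$ is an alternating sum of $W_{\ell+1},\dots,W_m$. Thus $|S|\le C\sqrt E$, and $|S'|\le CM/k$ by (4).

By (2), the hypothesis gives

$$
Z_j=(-1)^je^{2ik}\,\overline{Z_j}+O\Big(\frac{M+\delta}{k}\Big)\qquad(j=\ell,m).
$$

The two signs are opposite, so subtraction yields

$$
Z_\ell-Z_m=(-1)^\ell e^{2ik}\,\overline S+O\Big(\frac{M+\delta}k\Big).\tag{7}
$$

Since $|Z_\ell|^2-|Z_m|^2=\operatorname{Re}\big((Z_\ell-Z_m)\overline S\big)$, the energy identity (5) becomes

$$
E'=(-1)^\ell\operatorname{Re}\big(e^{2ik}F\big)+O\Big(\frac{M(M+\delta)}{k^2}\Big),\qquad F=\frac{\overline S^{\,2}}{k}.
$$

Here $|F|\le CM^2/k$ and $|F'|\le CM^2/k^2$. Also $M$ is nonincreasing, and $E(\infty)=0$ by Lemma 3. Integrate from $k$ to $\infty$, integrating the term $e^{2ik}F$ by parts once. This gives

$$
E\le \frac{CM(M+\delta)}k .
$$

By (7), $|Z_\ell|\le|S|+C(M+\delta)/k$. Together with (6), this gives

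$$
\max_{\ell\le j\le m}|Z_j|^2\le CE+\frac{C(M+\delta)^2}{k^2}\le C\Big(\frac{M^2}k+M\,\frac{\delta}k+\frac{\delta^2}{k^2}\Big).
$$

The right side is nonincreasing in $k$, so it also bounds $M^2$. For $k\ge K:=\max(1,2C)$ its first term can be absorbed on the left. Solving the resulting quadratic inequality gives $M(k)\le C\delta/k$. By Lemma 3,

$$
|\hat\zeta(k)|\le \frac{C\delta}{|k|}\qquad(|k|\ge K).\tag{8}
$$

Since $\hat\zeta$ is bounded, it lies in $L^2(\mathbb R)$. Hence $\zeta\in L^2(0,1)$, and $\|\hat\zeta\|_2^2=\pi\|\zeta\|_2^2$ by Plancherel's theorem.

We finish with a classical uncertainty argument. The operator $f\mapsto\hat f|_{[-K,K]}$ from $L^2(0,1)$ to $L^2(-K,K)$ is compact, so it attains its norm $\theta$. A nonzero entire function cannot vanish for all real $|k|>K$, so $\theta^2<\pi$. By (8),

$$
(\pi-\theta^2)\,\|\zeta\|_2^2\le\int_{|k|>K}|\hat\zeta(k)|^2\,dk\le C\delta^2 .
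$$

As $\theta$ depends only on $K$, the proposition follows. ∎

## 4. Proof of Theorem 1

Let $g_j(t,\tau)=\operatorname{Im}\big(h_j(t)\overline{h_j(\tau)}\big)$. For $\lambda=k^2$, the solution of the differential equation that is regular at $0$ is given by

$$
\varphi(x)=u_j(kx)+\frac1k\int_0^x g_j(kx,ky)\,q(y)\,\varphi(y)\,dy .
$$

Put $D_j(k;q)=\varphi(1)$. We use the following standard fact from the direct theory [KST, Lemma 2.2 and the proof of Theorem 2.5]:

> The function $k^{-j-1}D_j(k;q)$ extends to an entire function of $\lambda=k^2$ of order at most $1/2$. Its zeros are simple, and they are exactly the points of $\Sigma_j(q)$.

Iterating the integral equation gives

$$
D_j(k;q)=u_j(k)+\sum_{n\ge1}k^{-n}\int_{\Delta_n}G_{j,n}\;q(x_1)\cdots q(x_n)\,dx,\tag{9}
$$

where $\Delta_n=\{0<x_1<\dots<x_n<1\}$ and, with $x_{n+1}=1$,

$$
G_{j,n}=u_j(kx_1)\prod_{\nu=1}^n g_j(kx_{\nu+1},kx_\nu).
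$$

We have $g_j(t,\tau)=u_j(t)\operatorname{Re}h_j(\tau)-u_j(\tau)\operatorname{Re}h_j(t)$. So (3) gives $|g_j(t,\tau)|\le C(\rho(t)/\rho(\tau))^{j+1}$ for $\tau\le t$. The factors $\rho$ telescope in the product, and therefore $|G_{j,n}|\le C^n$.

**Lemma 5.** *Let $p,q\in L^1(0,1)$ be real. Put $\zeta=p-q$ and $Q=|p|+|q|$, and suppose $\|Q\|_1\le1$. If $\Sigma_j(p)=\Sigma_j(q)$, then*

$$
|R_j(k)|\le \frac{C\,\|Q\|_1\|\zeta\|_1}k\qquad(k\ge1).
$$

*Proof.* By Hadamard's factorization theorem, $D_j(\cdot\,;p)$ is a constant multiple of $D_j(\cdot\,;q)$. By (9) and (2), both are $\sin(k-j\pi/2)+O(1/k)$, so they are equal.

Subtract the two series (9). The terms with $n=1$ contribute exactly $R_j(k)/k$. Hence

$$
R_j(k)=-\sum_{n\ge2}k^{1-n}\int_{\Delta_n}G_{j,n}\,\Pi_n\,dx,\qquad \Pi_n=\prod_{\nu=1}^np(x_\nu)-\prod_{\nu=1}^nq(x_\nu).\tag{10}
$$

Changing one factor at a time gives

$$
|\Pi_n|\le\sum_{\nu=1}^n|\zeta(x_\nu)|\prod_{\mu\ne\nu}Q(x_\mu).\tag{11}
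$$

The right side is symmetric in the variables, so its integral over $\Delta_n$ is $\|\zeta\|_1\|Q\|_1^{n-1}/(n-1)!$. Summing over $n\ge2$ proves the lemma. ∎

*Proof of Theorem 1.* Let $p$ and $q$ have the same two spectra, with $\|p\|_1,\|q\|_1<\varepsilon\le\frac12$. By Lemma 5, Proposition 4 applies to $\zeta=p-q$ with $\delta=C\varepsilon\|\zeta\|_1$. Thus

$$
\|\zeta\|_1\le\|\zeta\|_2\le C\varepsilon\|\zeta\|_1 .
$$

If $C\varepsilon<1$, then $\zeta=0$. ∎

## 5. Supplement: even differences

In this section $m-\ell$ is even and $s=(-1)^{(m-\ell)/2}$. By (2),

$$
s\,h_m(t)=h_\ell(t)\Big(1+\frac{i\gamma}t\Big)+O(t^{-2})\quad(t\ge1),\qquad \gamma=\sum_{j=\ell+1}^mj .\tag{12}
$$

The two phase conditions now agree to leading order, so we must also use their difference. The following replaces Proposition 4.

**Proposition 6.** *Let $\zeta\in L^2(0,1)$ be real, and let $r\in L^2(0,\infty)$ be nonnegative and nonincreasing. If*

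$$
|R_\ell(k)|+k\,|R_\ell(k)-sR_m(k)|\le r(k)\qquad(k\ge1),
$$

*then $\|\zeta\|_2\le C\|r\|_2$.*

*Proof.* Normalize $\|\zeta\|_2=1$. We need a positive lower bound for $\|r\|_2$, so we may assume $\|r\|_2\le1$. Then $r(k)\le k^{-1/2}$, and Lemma 3 applies. Put

$$
T=\frac k\gamma(Z_\ell-Z_m),\qquad N=\max\big(|T|,|Z_\ell|,\dots,|Z_m|\big),\qquad \eta=r+\frac Nk,\qquad \omega=(-i)^\ell e^{ik}.
$$

Since $|Z_j|\le C$, we have $N\le Ck$ and $\eta\le C$.

*Step 1: an equation with constant coefficients.* By (12),

$$
\frac k\gamma\,(sR_m-R_\ell)=\operatorname{Im}\big(\overline{h_\ell}\,(T+iZ_m)\big)+O(N/k).
$$

Also $h_\ell=\omega+O(1/k)$ and $Z_m=Z_\ell+O(N/k)$. The hypothesis therefore gives

$$
\operatorname{Im}(\bar\omega T)+\operatorname{Re}(\bar\omega Z_\ell)=O(\eta),\qquad \operatorname{Im}(\bar\omega Z_\ell)=O(\eta).
$$

With $U=\bar\omega T$, these two relations say that

$$
\bar\omega Z_\ell=-\operatorname{Im}U+O(\eta).\tag{13}
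$$

By (6), $Z_\ell-Z_m=\sum_{j=\ell+1}^m(-1)^{j-\ell-1}W_j$. Differentiate using (4), and then substitute (6) for each $Z_j$:

$$
k(Z_\ell-Z_m)'=\sum_{j=\ell+1}^m(-1)^{j-\ell-1}\,2j\,(Z_{j-1}-Z_j)=\gamma\,(4Z_\ell+L).
$$

Here $L$ is a fixed linear combination of $W_{\ell+1},\dots,W_m$. In particular $|L|\le C\sqrt E$ and $L'=O(N/k)$. Hence $T'=4Z_\ell+L+T/k$, and (13) gives

$$
U'=-iU-4\operatorname{Im}U+\bar\omega L+O(\eta).
$$

The function $P=\frac i2\,\omega\overline L$ satisfies $P'=iP+O(\eta)$ and $2iP+4\operatorname{Im}P=\bar\omega L$. So $V=U-P$ satisfies

$$
V'=-iV-4\operatorname{Im}V+O(\eta).
$$

In the real coordinates $v_\pm=\operatorname{Re}V\mp\sqrt3\,\operatorname{Im}V$, this reads

$$
v_\pm'=\pm\sqrt3\,v_\pm+O(\eta).
$$

*Step 2: decay.* We have $|V|\le CN\le Ck$. We may therefore integrate the equation for $v_+$ backwards from $\infty$, and the equation for $v_-$ forwards from $k$. This gives

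$$
|V(t)|\le Ce^{k-t}N(k)+C\sup_{\tau\ge k}\eta(\tau)\qquad(t\ge k\ge1).\tag{14}
$$

Taking $k=1$ shows that $V$, and hence $T$, is bounded by a constant $C$. Thus $N^*(k):=\sup_{t\ge k}N(t)\le C$.

Since $Z_\ell-Z_m=\gamma T/k$, identity (5) gives $|E'|\le CN^2/k^2$. As $E(\infty)=0$, it follows that $E(t)\le CN^*(k)^2/k$ for $t\ge k$. By (13) and (6), we also have $N\le C(|V|+\sqrt E+\eta)$. Combining these bounds with (14), we obtain, for all $a\ge0$,

$$
N^*(k+a)\le C\big(e^{-a}+k^{-1/2}\big)N^*(k)+Cr(k).
$$

Choose $K\ge1$ with $C(e^{-K}+K^{-1/2})\le\frac12$. Iterating with $a=K$ gives

$$
N^*(nK)\le C2^{-n}+C\sum_{\nu=1}^{n-1}2^{\nu-n}\,r(\nu K)\qquad(n\ge1).
$$

Since $r$ is nonincreasing, $\sum_{\nu\ge1} r(\nu K)^2\le\|r\|_2^2$. By Young's inequality, the sums on the right form a square-summable sequence in $n$ of norm at most $C\|r\|_2$. Now use Lemma 3 for $|k|\ge K$, and the bound $|\hat\zeta|\le1$ for $|k|<K$. We obtain a function $b\ge0$ with

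$$
|\hat\zeta(k)|\le Ce^{-c|k|}+b(k)\quad(k\in\mathbb R),\qquad \|b\|_{L^2(\mathbb R)}\le C\|r\|_2 .\tag{15}
$$

*Step 3: compactness.* Suppose that $\|r\|_2$ has no positive lower bound. Then there are unit vectors $\zeta_n\in L^2(0,1)$ satisfying (15) with $\|b_n\|_2\to0$. After passing to a subsequence, $\zeta_n\rightharpoonup\zeta_\infty$ weakly and $b_n\to0$ almost everywhere. Then $\hat\zeta_n\to\hat\zeta_\infty$ pointwise, so $|\hat\zeta_\infty|\le Ce^{-c|k|}$.

By Fourier inversion, the extension of $\zeta_\infty$ by zero is real-analytic on $\mathbb R$. It has compact support, so $\zeta_\infty=0$. Dominated convergence now gives

$$
\sqrt\pi=\|\hat\zeta_n\|_2\le\big\|\min\big(|\hat\zeta_n|,\,Ce^{-c|k|}\big)\big\|_2+\|b_n\|_2\longrightarrow0,
$$

a contradiction. ∎

*Proof of Theorem 2.* Let $p$ and $q$ have the same two spectra, with $\|p\|_2,\|q\|_2<\varepsilon\le\frac12$. With $\zeta$ and $Q$ as in Lemma 5, put

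$$
f=\|Q\|_1\,|\zeta|+\|\zeta\|_1\,Q,\qquad r_0(k)=\int_0^1\frac{f(x)}{1+kx}\,dx\quad(k>0).
$$

The function $r_0$ is nonincreasing. Hilbert's inequality states that the kernel $1/(x+y)$ has norm $\pi$ on $L^2(0,\infty)$. After the substitution $k=1/y$, it gives

$$
\|r_0\|_2\le\pi\|f\|_2\le4\pi\varepsilon\|\zeta\|_2 .
$$

For $k\ge1$ we have $r_0(k)\ge\|Q\|_1\|\zeta\|_1/k$, so $|R_\ell|\le Cr_0$ by Lemma 5.

Next, on $\Delta_n$,

$$
|G_{\ell,n}-sG_{m,n}|\le \frac{C^n}{1+kx_1}.
$$

For $kx_1\le1$ this follows from $|G_{j,n}|\le C^n$. For $kx_1\ge1$, all $n+1$ factors in each product are bounded. By (12), corresponding factors ($u_\ell$ and $su_m$, or $g_\ell$ and $g_m$) differ by $O(1/(kx_1))$, and the bound follows.

Integrating (11) first in $x_2,\dots,x_n$ and using $\|Q\|_1\le1$ gives

$$
\int_{\Delta_n}\frac{|\Pi_n|}{1+kx_1}\,dx\le\frac{r_0(k)}{(n-2)!}\qquad(n\ge2).
$$

Hence $|R_\ell-sR_m|\le Cr_0/k$ by (10). Proposition 6, with $r=Cr_0$, now gives $\|\zeta\|_2\le C\varepsilon\|\zeta\|_2$. If $C\varepsilon<1$, then $\zeta=0$. ∎
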